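\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\tG}{\widetilde\Gamma_2^Z}

\title{A curvature dimension inequality and horizontal gradient bounds on contact manifolds with unbounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

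\begin{abstract}
We prove a curvature dimension inequality on contact Riemannian manifolds that is equivalent to a lower bound on a single tensor. The torsion, its derivatives and the Tanno tensor may all be unbounded. On a complete manifold of dimension $2n+1$, this inequality alone gives:
\begin{itemize}
\item Stochastic completeness of the subelliptic heat semigroup;
\item A Bakry-\'Emery gradient bound with only horizontal gradients and with constants independent of $n$;
\item The optimal order $1+O(1/n)$ for its small time constant on CR manifolds;
\item Dimension free Poincar\'e inequalities for the heat kernel measures.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a connected contact Riemannian manifold $(\M,\theta,g)$ of dimension $2n+1$, with Reeb field $Z$, sub-Laplacian $L$ and heat semigroup $P_t$. Let $\Ric$ and $\tau$ be the Ricci tensor and the pseudo-Hermitian torsion of the Tanno connection. We write $\nabla f$ for the \emph{horizontal} gradient, and set $\Gamma(f)=|\nabla f|^2$, $\Gamma^Z(f)=(Zf)^2$,
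\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\la\nabla f,\nabla Lf\ra,\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-Zf\,ZLf .
\]
Baudoin and Garofalo \cite{BG} showed that on a Sasakian manifold the bound $\Ric\ge\rho_1$ is equivalent to
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1{2n}(Lf)^2+\Big(\rho_1-\frac1\nu\Big)\Gamma(f)+(\rho_2-\rho_3\nu^2)\Gamma^Z(f),\qquad\nu>0,
\end{equation}
with $\rho_2=n/2$ and $\rho_3=0$. The main theorem of Baudoin and Wang \cite[Theorem 3.6]{BW} gives \eqref{CD}, with $\rho_3>0$, on general contact manifolds. It has four hypotheses: a Ricci type lower bound, and uniform bounds on $\tau$, on a vector field built from the derivatives of $\tau$, and on the trace of the Tanno tensor. Under a further a priori hypothesis on $P_t$, they deduce gradient bounds of the form
\begin{equation}\label{mixed}
\Gamma(P_tf)+\nu\Gamma^Z(P_tf)\le e^{-2Kt}P_t\big(\Gamma(f)+\nu\Gamma^Z(f)\big).
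\end{equation}
Related inequalities are studied in \cite{FYW,GT}. The most general results we know are those of Baudoin and Yang \cite{BY}, who treat general foliations and obtain \eqref{mixed}, stochastic completeness and a Bonnet-Myers theorem from a curvature dimension inequality with one value of $\nu$. On a contact manifold, any inequality of this kind forces $\tau$ to be bounded (Remark \ref{forces}).

We remove this restriction by changing $\Gamma_2^Z$ by a divergence. Define
\[
\tG(f)=\Gamma_2^Z(f)-2\dv(Zf\,\tau\nabla f).
\]

\begin{theorem}\label{A}
Let $\nu>0$ and $\rho_1\in\R$. The inequality
\begin{equation}\label{newCD}
\Gamma_2(f)+\nu\tG(f)\ge\frac1{2n}(Lf)^2+\Big(\rho_1-\frac1\nu\Big)\Gamma(f)+\frac n2\Gamma^Z(f)
\end{equation}
holds for all $f\in C^\infty(\M)$ if and only if, for all horizontal $X$,
\[
\Ric(X,X)-\la\tau X,JX\ra-\nu|\tau X|^2\ge\rho_1|X|^2 .
\]
\end{theorem}

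This is the Sasakian equivalence, with the same constants, on every contact Riemannian manifold. In the notation of \cite{BW}, two of the four hypotheses already give \eqref{newCD} for every $\nu$, with $\rho_1=c_1-\iota\nu$. It is convenient to restate the curvature condition as
\begin{equation}\label{H}
\Ric(X,X)-\frac1\lambda|\tau X|^2\ge\rho|X|^2\qquad\text{for all horizontal }X,
\end{equation}
where $\rho\in\R$ and $\lambda>0$. By Young's inequality, \eqref{newCD} implies \eqref{H} with $\lambda=2/\nu$ and $\rho=\rho_1-\frac1{2\nu}$, and \eqref{H} implies \eqref{newCD} with $\nu=\frac1{2\lambda}$ and $\rho_1=\rho-\lambda/2$.

Theorem \ref{A} is a short computation. The real question is whether \eqref{newCD} can be used, because the divergence term rules out the usual maximum principle argument. Our main result is that it gives a gradient bound with no vertical derivative at all. Put
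\[
\gamma_n=\frac1n\ \text{ if $\M$ is CR},\qquad \gamma_n=\frac{\log(n+1)}n\ \text{ otherwise}.
\]

\begin{theorem}\label{B}
There is an absolute constant $C$ with the following property. Assume that $\M$ is complete for the Carnot-Carath\'eodory distance and satisfies \eqref{H}. Then $P_t1=1$, and for every $f\in C_0^\infty(\M)$:
\begin{enumerate}
\item[(i)] If $(|\rho|+\lambda)t\le1$, then
\[
\Gamma(P_tf)+\frac t{Cn}(LP_tf)^2\le\big(1+C\gamma_n+C(\lambda t)^{1/3}\big)e^{-2\rho t}P_t\Gamma(f).
\]
\item[(ii)] For all $t\ge0$ and $\ve\in[\gamma_n,1]$,
\[
\Gamma(P_tf)\le(1+C\ve)\,e^{-2(\rho-C\ve|\rho|-C\lambda/\ve^2)t}\,P_t\Gamma(f).
\]
\item[(iii)] If $\rho\ge C\lambda$, then $\Gamma(P_tf)\le Ce^{-\rho t/C}P_t\Gamma(f)$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

We compare this with earlier work on three points.
\begin{enumerate}
\item \textbf{The hypothesis} (see Example \ref{ex}). Condition \eqref{H} is one sided. It holds on manifolds with unbounded torsion, to which \cite{BW,BY} do not apply. If $\Ric\ge\rho_0$ and $\tau$ has operator norm at most $\chi$, one can take $\lambda=\chi$ and $\rho=\rho_0-\chi$, whatever the derivatives of $\tau$ are.
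\item \textbf{The horizontal bound.} Estimates $\Gamma(P_tf)\le CP_t\Gamma(f)$ go back to Driver and Melcher \cite{DM} on the Heisenberg group. See \cite{Li,BBBC,E,Zh} for stronger $L^1$ versions on groups. On nonnegatively curved Sasakian manifolds, \cite{CJKS} gives such a bound with $P_{ct}$ on the right and with constants depending on the dimension. These works do not treat \eqref{H}.
\item \textbf{The constant} (see Remark \ref{sharp}). An example of Eldredge \cite{E} shows that the order $1+O(1/n)$ cannot be improved.
\end{enumerate}
Two questions are left open. We do not know whether the logarithm in $\gamma_n$ is needed when $\M$ is not CR. We also do not know whether $|\tau X|^2/\lambda$ in \eqref{H} can be replaced by a term linear in $|\tau|$.

Section \ref{prelim} collects the geometric background and Section \ref{bochner} proves Theorem \ref{A}. In Section \ref{moments} we bound moments of $\nabla\log P_t\phi$ and obtain stochastic completeness. Section \ref{gradient} proves the gradient bounds. There we follow the gradient in $L^{3/2}$ of the heat kernel measure, so that H\"older's inequality can absorb the divergence term. A truncation argument handles very small times, and a linear bootstrap returns to $L^2$. The Appendix contains the integrability estimates needed on a noncompact manifold.

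\section{The sub-Laplacian and the Tanno connection}\label{prelim}

Our conventions are those of \cite{BW}. On $\mathcal H=\ker\theta$ we have $J^2=-I$ and $\la X,JY\ra=d\theta(X,Y)=-\theta([X,Y])$. Integrals and divergences refer to the Riemannian volume, and $Lf=\dv\nabla f$. The Tanno connection $\nabla$ \cite{T} preserves $g$, $\theta$ and $Z$. For horizontal $X,Y$ its torsion is
\[
T(X,Y)=\la X,JY\ra Z,\qquad T(Z,X)=\tau X,
\]
where $\tau$ is a symmetric endomorphism of $\mathcal H$ that anticommutes with $J$. The Tanno tensor is $\nabla J$, and $\M$ is CR exactly when it vanishes. Let $e_1,\dots,e_{2n}$ be an orthonormal frame of $\mathcal H$. For horizontal $X$ we have $\dv X=\sum\la\nabla_{e_i}X,e_i\ra$ and $\Ric(X,X)=\sum\la R(e_i,X)X,e_i\ra$, and we write $|\nabla X|^2=\sum|\nabla_{e_i}X|^2$.

For a smooth function $f$ put $\xi=\nabla f$ and $z=Zf$. The form of the torsion gives
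\begin{equation}\label{comm}
\la\nabla_X\xi,Y\ra-\la\nabla_Y\xi,X\ra=\la JX,Y\ra z,\qquad\nabla_Z\xi=\nabla z-\tau\xi .
\end{equation}
Hence, if $S$ is the symmetric part of the horizontal Hessian,
\begin{equation}\label{hess}
|\nabla\xi|^2=|S|^2+\frac n2z^2\ge\frac1{2n}(Lf)^2+\frac n2z^2 .
\end{equation}
The next identities are classical. The first shows that the hypothesis of \cite{BW} on the Tanno tensor always holds.

\begin{lemma}\label{ident}
We have $\sum(\nabla_{e_i}J)e_i=0$, $\ \dv(J\xi)=-nz$, and $ZLf=\dv(\nabla z-2\tau\xi)$.
\end{lemma}

\begin{proof}
Since $d\theta$ is closed and $T(\mathcal H,\mathcal H)$ is vertical, the cyclic sum of $\nabla d\theta$ vanishes on horizontal vectors. Evaluate it on $(X,e_i,Je_i)$ and sum over $i$. The first term is $\frac12X(\operatorname{tr}J^2)=0$. The other two are equal, as one sees by replacing $e_i$ with $Je_i$. Thus $0=\sum(\nabla_{e_i}J)Je_i=-J\sum(\nabla_{e_i}J)e_i$. The second identity now follows from \eqref{comm}. Finally, $\dv Z=0$ gives $Z\dv\xi=\dv[Z,\xi]$, and $[Z,\xi]=\nabla_Z\xi-\tau\xi=\nabla z-2\tau\xi$.
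\end{proof}

When the Carnot-Carath\'eodory distance is complete, there are cutoffs $\eta_j\in C_0^\infty(\M)$ with $0\le\eta_j\nearrow1$ and $\|\nabla\eta_j\|_\infty\to0$, and $L$ is essentially self-adjoint on $C_0^\infty(\M)$ \cite{S}. The semigroup is symmetric and sub-Markov and has a smooth positive kernel. For $f\in C_0^\infty(\M)$, the function $P_sf$ is smooth on $[0,\infty)\times\M$ and $\int\Gamma(P_sf)\le\int\Gamma(f)$.

We often use \emph{scaling}: dividing $\theta$ and $g|_{\mathcal H}$ by $t$ replaces $(L,\rho,\lambda)$ by $(tL,t\rho,t\lambda)$.

\section{The curvature dimension inequality}\label{bochner}

\subsection{Bochner's formulas}

Up to notation, the formulas for $\Gamma_2$ and $\Gamma_2^Z$ below are those of \cite{BW}. Formula \eqref{green} is a pointwise form of the integration by parts used by Greenleaf \cite{G}.

\begin{proposition}
For every smooth $f$,
\begin{align}
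\Gamma_2(f)&=|\nabla\xi|^2+\Ric(\xi,\xi)+\la\tau\xi,J\xi\ra-2\la J\xi,\nabla z\ra,\label{bh}\\
\Gamma_2^Z(f)&=|\nabla z|^2+2z\dv(\tau\xi),\qquad\tG(f)=|\nabla z|^2-2\la\tau\xi,\nabla z\ra.\label{bv}
\end{align}
If $\M$ is CR and $U$ is the horizontal field given by $\la U,X\ra=\la J\xi,\nabla_{JX}\xi\ra$, then
\begin{equation}\label{green}
2\la J\xi,\nabla z\ra\le\frac2n\big(\dv U+|\nabla\xi|^2+\Ric(\xi,\xi)\big)+4|\tau\xi||\xi| .
\end{equation}
\end{proposition}

\begin{proof}
Differentiate the first identity in \eqref{comm}, and use Lemma \ref{ident} and the Ricci identity $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)-\nabla_{T(X,Y)}$. This gives
\begin{align*}
\sum\la\nabla^2_{e_i,e_i}\xi,\xi\ra&=\sum\la\nabla^2_{e_i,\xi}\xi,e_i\ra-\la J\xi,\nabla z\ra\\
&=\la\xi,\nabla Lf\ra+\Ric(\xi,\xi)-\la J\xi,\nabla_Z\xi\ra-\la J\xi,\nabla z\ra,
\end{align*}
which proves \eqref{bh}. Formula \eqref{bv} follows from the last identity of Lemma \ref{ident}.

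Now let $\nabla J=0$. The first Bianchi identity says that the cyclic sum of $R(X,Y)V-\la X,JY\ra\tau V$ vanishes on horizontal vectors. Apply it to $(e_i,Je_i,\xi)$ and pair with $J\xi$. Since $R$ commutes with $J$,
\[
\sum\la R(e_i,Je_i)\xi,J\xi\ra=-2\Ric(\xi,\xi)-2(n-1)\la\tau\xi,J\xi\ra .
\]
The Ricci identity also gives $\sum\nabla^2_{e_i,Je_i}\xi=\frac12\sum R(e_i,Je_i)\xi+n\nabla_Z\xi$. Therefore
\[
\dv U=\sum\la J\nabla_{e_i}\xi,\nabla_{Je_i}\xi\ra-\Ric(\xi,\xi)-(2n-1)\la\tau\xi,J\xi\ra+n\la J\xi,\nabla z\ra,
\]
and \eqref{green} follows.
\end{proof}

\subsection{Curvature dimension bounds}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{hess}, \eqref{bh} and \eqref{bv},
\[
\Gamma_2(f)+\nu\tG(f)=|S|^2+\nu\Big|\nabla z-\frac{J\xi}\nu-\tau\xi\Big|^2+\frac n2z^2-\frac{|\xi|^2}\nu+\Ric(\xi,\xi)-\la\tau\xi,J\xi\ra-\nu|\tau\xi|^2 .
\]
As $|S|^2\ge(Lf)^2/2n$, the tensor bound implies \eqref{newCD}. Conversely, $\xi,z,S,\nabla z$ can be prescribed independently at a point. The choice $z=0$, $S=0$, $\nabla z=J\xi/\nu+\tau\xi$ gives the tensor bound.
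\end{proof}

\begin{remark}\label{forces}
Choose $f$ with $\xi=0$, $z=1$, $S=-\nu\tau$ and $\nabla z=0$ at a point. There,
\[
\Gamma_2(f)+\nu\Gamma_2^Z(f)=\frac n2-\nu^2\operatorname{tr}\tau^2 .
\]
So a bound $\Gamma_2+\nu\Gamma_2^Z\ge K(\Gamma+\nu\Gamma^Z)$, for even one $\nu>0$ and one $K\in\R$, implies that $\tau$ is bounded. This also shows that \eqref{CD} requires $\rho_3\ge\sup\operatorname{tr}\tau^2$. The coefficient $\iota/4$ in the arXiv version of \cite[Theorem 3.6]{BW} should be enlarged accordingly.
\end{remark}

\begin{example}\label{ex}
Take a complete metric on $\R^2$ whose Gauss curvature is nonnegative, and at least $j^3$ at points $x_j\to\infty$. Let $\M=\R^2\times\R$ be the associated Sasakian manifold, and let $X,Y$ be the horizontal lifts of an orthonormal frame. For a bounded smooth function $\varphi$, declaring $e^\varphi X,e^{-\varphi}Y$ orthonormal gives another complete metric compatible with $\theta$. Its torsion has norm $|Z\varphi|$, and its Ricci curvature involves only horizontal derivatives of $\varphi$ of order at most two.

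Choose Darboux coordinates $(a,b,c)$ centred above $x_j$ in which $X,Y$ agree with the Heisenberg frame at the origin. In these charts set $\varphi=jr_j^2\varphi_0(a/r_j,b/r_j,c/r_j^2)$, for a fixed nonzero $\varphi_0\in C_0^\infty(\R^3)$, and set $\varphi=0$ elsewhere. If $r_j$ is small enough, then on the $j$th support $\Ric\ge j^3/2-O(j)$ and $\sup|\tau|=j\sup|\partial_c\varphi_0|$. Thus \eqref{H} holds with $\lambda=1$ and some $\rho$, while $\tau$ is unbounded.
\end{example}

\section{Moment estimates and stochastic completeness}\label{moments}

From now on $\M$ is as in Theorem \ref{B}, and $C$ denotes absolute constants. Unless stated otherwise we assume, after scaling, that
\[
\rho\ge-1,\qquad\lambda\le10^{-6}.
\]
The letter $\phi$ denotes a nonnegative function in $C_0^\infty(\M)$ with $\int\phi=1$. Differential inequalities in $s$ are meant in integrated form on compact subintervals of $(0,1)$.

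We apply Bochner's formulas to a function $h$ with a weight $\omega$ in two cases:
\begin{enumerate}
\item[(a)] $h=P_sf$ with $f\in C_0^\infty(\M)$, and $\omega=q=P_{1-s}\phi$;
\item[(b)] $h=\log\omega$ with $\omega=P_s\phi+\alpha$, $\alpha>0$, and $q=1$.
\end{enumerate}
Given a positive locally Lipschitz function $\nu(s)$, put
\[
\xi=\nabla h,\qquad z=Zh,\qquad W=|\xi|^2+\nu z^2,\qquad D^2=|\nabla\xi|^2+\nu|\nabla z|^2 .
\]
Note that $|\nabla W|\le2\sqrt W\,D$.

\begin{lemma}\label{diss}
Assume $\lambda\nu\le10^{-4}$. Let $G\ge0$ be smooth on $[0,\infty)$, with $-\frac14G\le rG'(r)\le7G$ and $(1+r)^{1/4}G(r)$ bounded. Let $\Theta(r)=\int_0^rG$. In both cases, with $G$ and $\Theta$ evaluated at $W$,
\[
\frac12\frac d{ds}\int\Theta\,\omega+\int\Big[\frac{D^2}4+\frac{|\tau\xi|^2}{4\lambda}\Big]G\omega
\le\int\Big[\Big(\frac9\nu-\rho\Big)|\xi|^2+\frac{\nu'}2z^2+4\lambda\nu^2z^2|\nabla\log q|^2\Big]G\omega .
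\]
\end{lemma}

\begin{proof}
Let $\beta=0$ in case (a) and $\beta=1$ in case (b), so that $\partial_sh=Lh+\beta\Gamma(h)$ and $\omega=e^{\beta h}q$. Put $Y=2\nu z\,\tau\xi$ and $\mathcal Q=\Gamma_2(h)+\nu\tG(h)-\frac12\nu'z^2$. By \eqref{comm}, $Z\Gamma(h)=2\la\xi,\nabla z-\tau\xi\ra$. Hence
\[
\tfrac12\big(LW+2\beta\la\xi,\nabla W\ra-\partial_sW\big)=\mathcal Q+e^{-\beta h}\dv(e^{\beta h}Y).
\]
Multiplying by $G\omega$ and using $\partial_s\omega=(2\beta-1)L\omega$, we get
\begin{equation}\label{point}
\tfrac12\partial_s(\Theta\omega)=\dv\Xi-\omega\Big[G\mathcal Q+\tfrac12G'|\nabla W|^2-G'\la Y,\nabla W\ra-G\la Y,\nabla\log q\ra\Big],
\end{equation}
where $\Xi=\frac12\omega G\nabla W+(\beta-\frac12)\Theta\nabla\omega-\omega GY$. By \eqref{bh}, \eqref{bv} and \eqref{H},
\[
\mathcal Q\ge D^2+\rho|\xi|^2+\frac{|\tau\xi|^2}\lambda-|\tau\xi||\xi|-2D\Big(\frac{|\xi|}{\sqrt\nu}+\sqrt\nu|\tau\xi|\Big)-\frac{\nu'}2z^2 .
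\]
The assumptions on $G$ give $\frac12G'|\nabla W|^2\ge-\frac12GD^2$ and $|G'\la Y,\nabla W\ra|\le28G\sqrt\nu|\tau\xi|D$. Moreover,
\begin{gather*}
D\Big(\frac{2|\xi|}{\sqrt\nu}+30\sqrt\nu|\tau\xi|\Big)\le\frac{D^2}4+\frac{8|\xi|^2}\nu+\frac{|\tau\xi|^2}{4\lambda},\qquad
|\tau\xi||\xi|\le\frac{|\tau\xi|^2}{4\lambda}+\lambda|\xi|^2,\\
|\la Y,\nabla\log q\ra|\le\frac{|\tau\xi|^2}{4\lambda}+4\lambda\nu^2z^2|\nabla\log q|^2 .
\end{gather*}
Since $\lambda\le1/\nu$, the claimed inequality holds pointwise, up to the term $\dv\Xi$.

Integrate it against $\eta_j^2$. By Lemma \ref{apriori}, the functions $W$, $W^{3/4}|\nabla\omega|$ and $\sqrt W|\tau\xi|$ are integrable in space and time. So the contribution of $\Xi$ is at most $\|\nabla\eta_j\|_\infty\big(\iint\eta_j^2GD^2\omega+O(1)\big)$. We absorb the first term on the left and let $j\to\infty$.
\end{proof}

\begin{proposition}\label{score}
Let $p_s=P_s\phi$ and $\psi_s=\frac sn|\nabla\log p_s|^2$. For $0<t\le1$,
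\[
\int\psi_t^8\,p_t\le C,\qquad\int_{t/2}^t\int|\nabla(\psi_s^3)|^2p_s\,ds\le C .
\]
\end{proposition}

\begin{proof}
Use case (b) with $\nu=s/200$ and $G(r)=r^m(1+r/R)^{-m-1/4}$, where $m\in\{5,7\}$ and $R>0$. Let $E=\int\Theta\omega$. By \eqref{hess}, $D^2/8\ge z^2/16\ge(\nu'/2+9\nu/s)z^2$. Thus
\[
\frac12E'+\frac18\int GD^2\omega+\frac9s\int WG\omega\le\frac Cs\int G|\xi|^2\omega .
\]
Since $\omega\xi=\nabla p_s$, an integration by parts with the cutoffs gives
\[
\int G|\xi|^2\omega=-\int p_s\dv(G\xi)\le16\sqrt n\int GD\,p_s .
\]
The right side of the differential inequality is therefore at most $\frac1{16}\int GD^2\omega+\frac\Lambda s\int Gp_s$, with $\Lambda=Cn/s$. Now $\Lambda G\le WG+\Lambda^{m+1}$, $\int p_s\le1$ and $\Theta\le\frac43WG$. Hence
\[
\frac12E'+\frac1{16}\int GD^2\omega+\frac6sE\le\frac{\Lambda^{m+1}}s .
\]
The function $E$ is bounded by Lemma \ref{apriori}. Multiplying by $s^{12}$ and integrating from $0$, we find
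\[
E(t)+\int_{t/2}^t\int GD^2\omega\,ds\le C(n/t)^{m+1}.
\]
Let $R\to\infty$ and $\alpha\to0$, using Fatou's lemma. The case $m=7$ is the first claim. The case $m=5$ gives the second, because $|\nabla|\xi|^6|^2\le36W^5D^2$.
\end{proof}

For a horizontal field $X\in L^2$, define $P_t\dv X\in L^2$ by $\int v\,P_t\dv X=-\int\la X,\nabla P_tv\ra$.

\begin{corollary}\label{cor}
We have $P_t1=1$ for all $t$. For $0<t\le1$,
\[
|P_t\dv X|\le C\sqrt{n/t}\,\big(P_t|X|^{3/2}\big)^{2/3}\quad\text{a.e.},\qquad\int|Lp_t|\le C\sqrt n/t .
\]
\end{corollary}

\begin{proof}
Proposition \ref{score} gives $|\int\eta_j(p_t-\phi)|\le C\sqrt{nt}\,\|\nabla\eta_j\|_\infty$. So $\int p_t=1$ for every $\phi$, and $P_t1=1$. It also gives
\[
\Big|\int\la X,\nabla p_t\ra\Big|\le C\sqrt{n/t}\,\Big(\int\phi\,P_t|X|^{3/2}\Big)^{2/3}.
\]
Letting $\phi$ concentrate at a Lebesgue point proves the first estimate. For the second, let $v\in C_0^\infty(\M)$ with $|v|\le1$, and let $r\le t/2$. Then
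\[
\Big(\int v\,Lp_t\Big)^2=\Big(\int\la\nabla P_rv,\nabla p_{t-r}\ra\Big)^2\le\frac{Cn}t\int\Gamma(P_rv)p_{t-r}.
\]
Average over $r$ and use $2\int_0^t\int\Gamma(P_rv)p_{t-r}\,dr=\int v^2p_t-\int(P_tv)^2\phi\le1$.
\end{proof}

\section{Horizontal gradient bounds and Poincar\'e inequalities}\label{gradient}

We work in case (a), with $f$ nonconstant. Thus $\xi=\nabla P_sf$, $z=ZP_sf$ and $q=P_{1-s}\phi$, and a subscript denotes the time $s$. Fix $\ve\in(0,\frac12]$ and put
\begin{gather*}
\sigma=1-s,\qquad k=(\lambda/\sigma^2)^{1/3},\qquad\delta=\ve^6/n,\qquad
\ell(s)=\sigma^{-2/3}+\frac{(s/\delta)^{1/8}}s\mathbf 1_{\{s<\delta\}},\\
A(s)=\int|\xi_s|^2q_s,\qquad N=A(0)+\int_0^1\ell A\,ds .
\end{gather*}
Then $\int_0^1\ell=11$ and $\ell\ge1/\delta$ on $(0,\delta)$. The function $A$ is bounded by $\|\phi\|_\infty\int\Gamma(f)$, so $0<N<\infty$. For a given $\nu(s)$ we write
\[
y=\int W^{3/4}q,\qquad\D=\int W^{-1/4}D^2q .
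\]
Integrands with a negative power of $W$ are taken to be $0$ on $\{W=0\}$, where $D=0$ almost everywhere.

We first control the error caused by the divergence term. As in \cite{DM}, we use the fact that the vertical derivative is a horizontal divergence.

\begin{lemma}\label{master}
If $\nu\le1/k$, then
\[
\frac23y'+\frac3{16}\D+\frac1{4\lambda}\int W^{-1/4}|\tau\xi|^2q\le\int\Big[\Big(\frac9\nu-\rho\Big)|\xi|^2+\frac{\nu'}2z^2\Big]W^{-1/4}q+\E,
\]
where $\E\ge0$ and $\int_0^1\E\le C\lambda^{1/3}N^{3/4}$.
\end{lemma}

\begin{proof}
We have $\lambda\nu\le\lambda^{2/3}\le10^{-4}$, so Lemma \ref{diss} applies with $G(r)=(\alpha+r)^{-1/4}$. In this proof negative powers of $W$ stand for those of $\alpha+W$. At the end we let $\alpha\downarrow0$ by monotone convergence. Put $\psi=\frac\sigma n|\nabla\log q|^2$ and $H=\int|\nabla(\psi^3)|^2q$. By Proposition \ref{score},
\[
\int\psi^8q\le C,\qquad\int_0^1\sigma^{2/3}H\,ds\le C .
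\]
The term to be estimated is
\[
V=\frac{4\lambda\nu^2}\sigma\;n\int W^{-1/4}z^2\psi\,q .
\]
It is locally bounded in $s$, since $|z|^{3/2}\in L^{4/3}$ and $\psi q\in L^4$. In particular $\D$ is locally integrable.

Let $(b,\zeta)$ be $(\frac18,1)$ or $(\frac12,\psi^3)$. Multiply $nz=-\dv(J\xi)$ by $\eta_jW^{-b}z\zeta q$ and integrate by parts. We have
\[
|\nabla(W^{-b}z)|\le2\nu^{-1/2}W^{-b}D,\qquad|\xi||z||\nabla\log q|\le\frac n2z^2+\frac\psi{2\sigma}|\xi|^2 .
\]
After absorbing the term in $z^2$ and letting $j\to\infty$, we get
\[
n\int W^{-b}z^2\zeta q\le\int\Big[\frac4{\sqrt\nu}|\xi|W^{-b}D\zeta+2|\xi||z|W^{-b}|\nabla\zeta|+\frac1\sigma|\xi|^{2-2b}\psi\zeta\Big]q .
\]
H\"older's inequality, with $|\xi|W^{-1/2}\le|\xi|^{1/4}W^{-1/8}$ in the second case, gives
\begin{align*}
n\int W^{-1/8}z^2q&\le C\nu^{-1/2}\D^{1/2}A^{1/2}+C\sigma^{-1}A^{7/8},\\
n\int W^{-1/2}z^2\psi^3q&\le C\nu^{-1/2}\big(\D^{1/2}A^{1/8}+H^{1/2}A^{1/2}\big)+C\sigma^{-1}A^{1/2}.
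\end{align*}
By Young's inequality, $W^{-1/4}\psi\le N^{-1/8}W^{-1/8}+N^{1/4}W^{-1/2}\psi^3$. Also $\lambda\nu^{3/2}/\sigma\le\sqrt\lambda$ and $\lambda\nu^2/\sigma^2\le k$. With $a=1+A/N$ we conclude that
\begin{align*}
V&\le C\sqrt{\lambda a}\,\big(\D^{1/2}N^{3/8}+H^{1/2}N^{3/4}\big)+CkaN^{3/4}\\
&\le\frac\D{16}+CN^{3/4}\big(ka+(\lambda\sigma)^{2/3}H\big),
\end{align*}
where we used $\lambda\le k$ and $\lambda/k=(\lambda\sigma)^{2/3}$. Let $\E$ be the last term. Its integral is as claimed, because $\int_0^1ka\le4\lambda^{1/3}$.
\end{proof}

The next lemma treats the initial interval $(0,\delta)$. Its first part adapts the truncation technique of Boccardo and Murat \cite{BM}.

\begin{lemma}\label{layer}
Let $\|\cdot\|$ be the $L^{3/2}$ norm for the probability measure $\pi$ with density $q/\delta$ on $(0,\delta)\times\M$. Then
\[
\|\xi\|^2\le A(0)+C\ve N,\qquad\|z\|^2\le C\ve^{-6}A(0)+Cn\lambda N .
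\]
\end{lemma}

\begin{proof}
Put $v=P_sf-f$, $w=\min(q_0,q_s)$ and $d=\ve\sqrt{N/n}$. For $s\le\delta$, Proposition \ref{score} and Corollary \ref{cor} give
\[
\int\frac{|\nabla w|^2}w\le Cn,\qquad\int|\partial_sw|\le Cn,\qquad\int(q_s-w)\le Cn\delta .
\]
Let $\Phi$ be the even $C^{1,1}$ function with $\Phi(0)=0$ such that $\Phi''=1$ on $(0,d)$, $\Phi''=-\ve$ on $(d,d+d/\ve)$, and $\Phi''=0$ beyond. Then $|\Phi'|\le d$ and $0\le\Phi\le d^2/\ve$. Outside $F=\{|v|<d\}$ we have $\Phi(v)\ge d^2/2$. The field $\Phi'(v)w\xi$ is integrable, so we may integrate by parts:
\[
\frac d{ds}\int\Phi(v)w=-\int\Phi''(v)\la\xi-\xi_0,\xi\ra w-\int\Phi'(v)\la\xi,\nabla w\ra+\int\Phi(v)\partial_sw .
\]
On $F$ we use $2\la\xi-\xi_0,\xi\ra\ge|\xi|^2-|\xi_0|^2$. Since $w$ lies below both $q_0$ and $q_s$,
\[
\frac d{ds}\int\Phi(v)w+\frac12\int_F|\xi|^2w\le\frac12A(0)+2\ve\big(A(s)+A(0)\big)+Cd\sqrt{nA(s)}+\frac{Cnd^2}\ve .
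\]
The integral of the right side over $(0,\delta)$ is at most $\frac\delta2(A(0)+C\ve N)$. Consequently
\[
\frac1\delta\int_0^\delta\int_F|\xi|^2w\le A(0)+C\ve N,\qquad\sup_{s\le\delta}\int_{F^c}w\le\frac{C\delta N}{d^2}=C\ve^4 .
\]
So $\pi$ is the sum of the measure with density $\mathbf 1_Fw/\delta$ and a positive measure of mass at most $C\ve^4$. H\"older's inequality on each part gives
\[
\|\xi\|^{3/2}\le(A(0)+C\ve N)^{3/4}+C\ve N^{3/4},
\]
which implies the first claim.

For the second, apply Lemma \ref{master} on $(0,\delta)$ with $\nu=s/100$, and multiply by $\vartheta=(s/\delta)^{1/8}$. By \eqref{hess}, $\frac3{16}\D$ absorbs the terms in $z^2$, including the one coming from $\vartheta'y$. We obtain
\[
\frac23(\vartheta y)'+\frac\vartheta{4\lambda}\int W^{-1/4}|\tau\xi|^2q\le\frac{C\vartheta}sA^{3/4}+\E .
\]
The right side has integral at most $CN^{3/4}$, and $y$ is bounded by Lemma \ref{apriori}. Hence $\vartheta y\le CN^{3/4}$, and
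\[
\int_0^\delta\!\!\int|\tau\xi|^{3/2}q\le\Big(\int_0^\delta\vartheta\int W^{-1/4}|\tau\xi|^2q\Big)^{3/4}\Big(\int_0^\delta\vartheta^{-3}y\Big)^{1/4}\le C(\lambda N)^{3/4}\delta^{1/4}.
\]
That is, $\|\tau\xi\|^2\le C\lambda N/\delta$.

By Lemma \ref{ident}, $\partial_sz=Lz-2\dv(\tau\xi)$. Lemma \ref{apriori} allows us to test this equation against the backward heat flow, which gives
\begin{equation}\label{duhamel}
z_s=-\frac1nP_s\dv(J\xi_0)-2\int_0^sP_{s-r}\dv(\tau\xi_r)\,dr .
\end{equation}
Since $P_{s-r}q_s=q_r$, Corollary \ref{cor} yields
\[
\|z_s\|_{L^{3/2}(q_s)}\le C\sqrt{\frac{A(0)}{ns}}+C\int_0^s\sqrt{\frac n{s-r}}\,\|\tau\xi_r\|_{L^{3/2}(q_r)}\,dr .
\]
By Young's convolution inequality, $\|z\|\le C\sqrt{A(0)/(n\delta)}+C\sqrt{n\delta}\,\|\tau\xi\|$. This is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Stochastic completeness is in Corollary \ref{cor}. Given $\nu_0\in(0,1]$, choose $s_0\in(0,\delta)$ at which $\int(|\xi|^2+\nu_0z^2)^{3/4}q$ does not exceed its mean over $(0,\delta)$. Suppose that $\nu_1$ and $K$ are functions on $[s_0,1]$ with
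\[
\nu_1(s_0)=\nu_0,\qquad0\le\nu_1'\le\frac n{32},\qquad K\le\rho-\frac9{\nu_1},\qquad K\nu_1\le\frac{3n}{64}.
\]
Take $\nu=\min(\nu_1,1/k)$. Then $1/\nu\le1/\nu_1+k$ and $K\nu+\nu'/2\le n/16$, while $D^2/8\ge nz^2/16$. Lemma \ref{master} gives
\begin{equation}\label{ode}
\frac23y'+Ky+\frac\D{32}\le\E_1,\qquad\int_0^1\E_1\le C\lambda^{1/3}N^{3/4},\qquad y(s_0)^{2/3}\le\|\xi\|+\sqrt{\nu_0}\|z\|,
\end{equation}
with $\E_1=\E+9kA^{3/4}$. By Fatou's lemma,
\[
y_1:=\int\Gamma(P_1f)^{3/4}\phi\le\liminf_{s\to1}y(s).
\]
We shall use the function $\bar\nu(s)=\nu_0+\frac n{32}(s-s_0)$, for which
\begin{equation}\label{log}
\int_{s_0}^s\frac{dr}{\bar\nu(r)}=\frac{32}n\log\frac{\bar\nu(s)}{\nu_0}.
\end{equation}

\emph{Step 1: an absolute constant.} Take $\nu_0=1/n$, $\nu_1=\bar\nu$ and $K=-1-9/\nu_1$. By \eqref{log}, $\int|K|\le C$. Gronwall's lemma and Lemma \ref{layer} give
\[
y_1^{4/3}\le C\ve^{-6}A(0)+C(\ve+\lambda^{1/3})N .
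\]
Fix absolute constants $\ve$ and $\lambda_0\le10^{-6}$ such that the coefficient of $N$ is at most $1/22$ when $\lambda\le\lambda_0$. We assume $\lambda\le\lambda_0$ through Step 4. Letting $\phi$ concentrate at a Lebesgue point, we obtain almost everywhere
\[
\Gamma(P_tf)\le CP_t\Gamma(f)+\frac1{22}\int_0^1\ell(s)\,P_{t-ts}\Gamma(P_{ts}f)\,ds
\]
for $t=1$. By scaling, this holds for every $t\le1$. Now integrate against $q_t=P_{1-t}\phi$, with $\phi$ arbitrary. We get $A(t)\le CA(0)+\frac12\sup A$. As $A$ is bounded, $\sup A\le CA(0)$. Thus $N\le CA(0)$ for every choice of $\ve$, and
\begin{equation}\label{abs}
\Gamma(P_tf)\le CP_t\Gamma(f),\qquad t\le1 .
\end{equation}

\emph{Step 2: a constant close to $1$.} Assume $|\rho|\le1$. Take $\ve=\frac1{2n}$, $\nu_0=\ve^8$, $\nu_1=\bar\nu$ and $K=\rho-9/\nu_1$. Lemma \ref{layer} gives $y(s_0)\le(1+C/n)A(0)^{3/4}$, and \eqref{log} gives $\int1/\nu_1\le C\log(n+1)/n$. By \eqref{ode} we have $y\le CA(0)^{3/4}$ on $[s_0,1)$, and
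\begin{equation}\label{kappa}
y_1+\frac1C\int_{1/2}^1\D\,ds\le(\kappa A(0))^{3/4},\qquad\kappa=\Big(1+C\frac{\log(n+1)}n+C\lambda^{1/3}\Big)e^{-2\rho}.
\end{equation}
The number $I=\int\phi\,LP_1f$ equals $\int q_sLP_sf$ for every $s$. By \eqref{hess} and H\"older's inequality,
\[
I^2\le2n\D\,y^{1/3}\le Cn\D A(0)^{1/4}.
\]
Multiplying \eqref{kappa} by $(\kappa A(0))^{1/4}\ge y_1^{1/3}$ gives $y_1^{4/3}+I^2/(Cn)\le\kappa A(0)$. Letting $\phi$ concentrate at a point, we find
\begin{equation}\label{one}
\Gamma(P_1f)+\frac1{Cn}(LP_1f)^2\le\kappa\,P_1\Gamma(f).
\end{equation}

\emph{Step 3: the CR case.} We remove the logarithm from $\kappa$, and for this we may assume $n\ge200$. In the proof of Lemma \ref{diss}, with $G(r)=(\alpha+r)^{-1/4}$, split the term $-2\la J\xi,\nabla z\ra$ of $\Gamma_2$ in the proportions $s$ and $\sigma$. Treat the first part as before, which replaces $9/\nu$ by $8s^2/\nu+\lambda$. Estimate the second part by \eqref{green}, and write
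\[
qG\dv U=\dv(qGU)-q\la U,G'\nabla W+G\nabla\log q\ra .
\]
Since $|U|\le|\xi|D$, the new flux is handled like the term $\omega G\nabla W$ of $\Xi$. The coefficient of $\Ric$ becomes $1-2\sigma/n>0$, so \eqref{H} still applies. As $|\rho|\le1$, the additional terms on the right side of Lemma \ref{master} are at most
\begin{multline*}
\int\Big[\frac3nD^2+\frac{2\sigma}n|\xi|D|\nabla\log q|+\frac2n\Big(|\xi|^2+\frac{|\tau\xi|^2}\lambda\Big)+4|\tau\xi||\xi|\Big]W^{-1/4}q\\
\le\frac\D{32}+\frac1{4\lambda}\int W^{-1/4}|\tau\xi|^2q+C\Big(\frac1n+\lambda\Big)A^{3/4}.
\end{multline*}
Here we used $\int|\xi|^{3/2}\psi q\le CA^{3/4}$. Take $\nu=\min(ns/32,1/k)$, so that $s^2/\nu\le32/n+k$. The differential inequality in \eqref{ode} then holds on all of $(0,1)$ with $K=\rho$, and its right side has integral at most $C(1/n+\lambda^{1/3})A(0)^{3/4}$.

As $s\to0$, $\xi_s\to\xi_0$ in $L^2$, $q_s\to q_0$ uniformly, and $z_s$ stays bounded in $L^2$. Hence $\limsup_{s\to0}y\le A(0)^{3/4}$. So \eqref{kappa} and \eqref{one} hold with $1/n$ in place of $\log(n+1)/n$.

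\emph{Step 4: positive curvature.} Assume $\rho\ge1$. Take $\ve=\frac12$, $\nu_0=\frac1{n\rho}$, and
\[
\nu_1=\min\Big(\bar\nu,\frac{18}\rho\Big),\qquad K=\frac\rho{400}-\frac9{\nu_1}\mathbf 1_{\{\nu_1<18/\rho\}} .
\]
By \eqref{log}, $\int_s^1K\ge\rho\sigma/400-C$. So \eqref{ode} and Lemma \ref{layer} give $y_1\le C(e^{-\rho/C}+\lambda^{1/3})A(0)^{3/4}$. Therefore there are absolute constants $\rho_*$ and $\lambda_*\le\lambda_0$ such that
\begin{equation}\label{half}
\Gamma(P_1f)\le\tfrac12P_1\Gamma(f)\qquad\text{if }\rho\ge\rho_*\text{ and }\lambda\le\lambda_* .
\end{equation}

\emph{Step 5: iteration.} We now drop the normalization of $\rho$ and $\lambda$. By density, the rescaled forms of \eqref{abs}, \eqref{one} and \eqref{half} hold almost everywhere for $f$ in the domain of the Dirichlet form. They can therefore be iterated.

For (i), divide $[0,t]$ into $\lceil1/\lambda_0\rceil$ equal intervals and apply \eqref{one} on each. For (ii), divide $[0,t]$ into $m=\lceil(|\rho|+\lambda)t\rceil$ equal intervals and apply (i). The resulting factor is at most
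\[
\exp\big(-2\rho t+Cm\gamma_n+Cm^{2/3}(\lambda t)^{1/3}\big),
\]
and $m^{2/3}(\lambda t)^{1/3}\le\ve m+\lambda t/\ve^2$ for every $\ve>0$. For (iii), apply \eqref{half} on intervals of length $\rho_*/\rho$ and \eqref{abs} on the remaining interval.
\end{proof}

When the torsion is bounded, the vertical derivative on the left of \eqref{mixed} is also controlled by the horizontal gradient of $f$.

\begin{corollary}
Under the assumptions of Theorem \ref{B}, let $0<(|\rho|+\lambda)t\le1$ and $f\in C_0^\infty(\M)$. Then
\[
P_t(f^2)-(P_tf)^2\le2\big(1+C\gamma_n+C(\lambda t)^{1/3}\big)\Big(\int_0^te^{-2\rho s}ds\Big)P_t\Gamma(f).
\]
If $\tau$ has operator norm at most $\chi$, then also $\Gamma^Z(P_tf)\le C\big(\frac1{nt}+\chi\big)P_t\Gamma(f)$.
\end{corollary}

\begin{proof}
The left side of the first inequality equals $2\int_0^tP_{t-s}\Gamma(P_sf)\,ds$, and (i) applies. For the second, use \eqref{duhamel} from the initial time $t-s$, with $s\le10^{-6}t$. Corollary \ref{cor} and (i) give
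\[
|ZP_tf|\le C\big((ns)^{-1/2}+\chi\sqrt{ns}\big)(P_t\Gamma(f))^{1/2}.
\]
Take $s=10^{-6}\min(t,1/(n\chi))$.
\end{proof}

\begin{remark}\label{sharp}
The following example is due to Eldredge \cite[Section 4]{E}. On the Heisenberg group, with frame $\partial_{x_i}-\frac{y_i}2\partial_u$, $\partial_{y_i}+\frac{x_i}2\partial_u$, let $f=x_1+ay_1u$. At the origin,
\[
\Gamma(P_1f)=(1+a)^2,\qquad P_1\Gamma(f)=1-2a+(3n+2)a^2 .
\]
For $a=\frac2{3n+3}$ the ratio is $1+\frac4{3n+1}$, and cutting off $f$ at infinity changes it arbitrarily little. This group is CR and satisfies \eqref{H} with $\rho=0$ and every $\lambda>0$. Hence $\gamma_n=1/n$ is the optimal order in Theorem \ref{B}(i).
\end{remark}

\section{Appendix: A priori integrability}

We keep the normalization $\rho\ge-1$, $\lambda\le10^{-6}$. The proof below uses only Sections \ref{prelim} and \ref{bochner}.

\begin{lemma}\label{apriori}
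Let $f\in C_0^\infty(\M)$, $\xi=\nabla P_sf$ and $z=ZP_sf$. Then $\xi$ and $z$ are bounded in $L^2(\M)$ for $0\le s\le1$. On $(0,1)\times\M$ we have $\nabla\xi,\nabla z,\tau\xi\in L^2$ and $\xi\in L^4$.
\end{lemma}

\begin{proof}
Let $\eta=\eta_j$, with $j$ so large that $|\nabla\eta|\le10^{-2}$. By Lemma \ref{ident},
\[
\frac12\frac d{ds}\int(\eta^2|\xi|^2+\eta^4z^2)=-\int\Big[\eta^2\Gamma_2(P_sf)+\eta\la\nabla\eta,\nabla|\xi|^2\ra+\la\nabla(\eta^4z),\nabla z-2\tau\xi\ra\Big].
\]
Put $a=\eta|\nabla\xi|$, $b=\eta^2|\nabla z|$ and $c=\eta|\tau\xi|$. By \eqref{hess}, $\eta|z|\le\sqrt2\,a$. By \eqref{bh} and \eqref{H}, the right side is at most the integral of
\[
-a^2-b^2-\frac{c^2}\lambda+|\xi|^2+(a+2b+c)|\xi|+2bc+6|\nabla\eta|\,a(b+2c)\le-\frac12(a^2+b^2+c^2)+C|\xi|^2 .
\]
Since $\int|\xi|^2\le\int\Gamma(f)$, integrating in time and letting $j\to\infty$ proves the $L^2$ claims. Finally,
\[
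\int\eta^4|\xi|^4=-\int P_sf\,\dv(\eta^4|\xi|^2\xi)\le C\sqrt n\,\|f\|_\infty\int\eta^2|\xi|^2(|\nabla\xi|+|\xi|),
\]
and the Cauchy-Schwarz inequality gives the $L^4$ claim.
\end{proof}

\end{document}
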